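\documentclass[letterpaper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theor}{Theorem}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{defin}[theor]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\card}{card}

\title{A short proof of dominance in producer-consumer \\ systems on the lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the producer-consumer model of Kang and Lanchier, two types compete for the vertices
of the integer lattice. Lanchier proved that one type can take over from any
configuration in which it has infinitely many representatives, even in parts of the
regions where the mean-field model predicts bistability or coexistence. His proof
combines duality, random walk estimates, block constructions and perturbation arguments.
We obtain all of his dominance results, in every dimension and for every range, from one
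bounded supermartingale, built from a weighted count of the vertices and edges occupied
by the dominant type. The same computation gives an explicit parameter region, almost
sure fixation, and an exponential bound on the probability that a finite population of
the dominant type fails to take over.
\end{abstract}

\section{Introduction}

Kang and Lanchier~\cite{KL} proposed a spin system in which each individual produces a
resource that its neighbors compete to consume, and Lanchier~\cite{L13} analyzed the
version with two types. The main conclusion of~\cite{L13} is that local interactions
create a dominant type for parameters at which the nonspatial model has none. The aim of
this paper is to prove that conclusion by a direct computation with the generator.

\subsection*{Model description.}

Fix integers $M, d \geq 1$ and let $|\cdot|$ be the $\ell^1$-norm on $\Z^d$. When
$0 < |x-y| \leq M$, we write $x \sim y$, call the two vertices neighbors, and call the
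unordered pair $\{x,y\}$ an edge. All vertices have the same number $n \geq 2$ of
neighbors. A configuration is a map $\eta : \Z^d \to \{1,2\}$, and $f_i(x,\eta)$ is the
number of neighbors of $x$ that have type~$i$. An edge is discordant when its endpoints
have different types.

The dynamics depend on two parameters $a_1, a_2 \in [0,1]$, where $a_i$ is the relative
ability of type~$i$ to consume the resource that it produces. Vertices are updated at the
times of independent Poisson processes with rate one. When updated, a vertex of type~$i$
with $k$ neighbors of the other type flips with probability $p_i(k)$, where
\[
 p_i(0) = 0, \qquad p_i(n) = 1, \qquad
 p_i(k) = \frac{(1-a_i)\,k}{a_i\,(n-k) + (1-a_i)\,k} \quad \text{for } 0 < k < n.
\]
Writing $c(x,\eta) \in [0,1]$ for the resulting flip rate at $x$, and $\eta^x$ for the
configuration $\eta$ flipped at~$x$, the process $(\eta_t)$ has generator
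\[
 LF(\eta) = \sum_{x \in \Z^d} c(x,\eta)\,[F(\eta^x) - F(\eta)].
\]
It is convenient to make the increasing change of parameters
\[
 b_i := \frac{2a_i - 1}{1 - a_i} = \frac{1}{1-a_i} - 2 \in [-1,\infty].
\]
With the convention $\infty \cdot 0 = 0$, this gives
\begin{equation}
\label{eq:rates}
 p_i(k) = \frac{k}{n + b_i\,(n-k)} \qquad \text{for } 1 \leq k \leq n.
\end{equation}

\subsection*{The mean-field approximation.}

Following~\cite{L13}, call type~$i$ selfish if $a_i > 1/2$ and altruistic if $a_i < 1/2$,
that is, if $b_i$ is respectively positive or negative. In a well-mixed population, a
selfish type eliminates an altruistic one, two selfish types form a bistable system, and
two altruistic types coexist~\cite[Section~1]{L13}. These facts serve only to interpret
the results below.

\subsection*{The stochastic spatial model.}

We use the same notions of winning and clustering as~\cite{L13}.

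\begin{defin}
Type~$i$ {\bf wins} if $P(\eta_t(x) = i) \to 1$ as $t \to \infty$ for every $x$ and every
initial configuration with infinitely many vertices of type~$i$. The process
{\bf clusters} if $P(\eta_t(x) = \eta_t(y)) \to 1$ as $t \to \infty$ for all $x,y$ and
every translation invariant initial distribution.
\end{defin}

The following statement gathers Theorems 2, 3, 4 and 6 of~\cite{L13}, numbered as in the
arXiv version. There, the two constants $\rho > 0$ are only shown to exist.

\begin{theor}
\label{th:main}
For all $M, d \geq 1$, type~2 wins in each of the following cases:
\begin{enumerate}
 \item[(a)] $a_1 < 1/2 < a_2$;
 \item[(b)] $a_1 < 1$ and $a_2 > 1 - \rho$, where $\rho = (1-a_1)/n$;
 \item[(c)] $a_1 < \rho$ and $a_2 > 1/2 - \rho$, where $\rho = 1/(4n)$;
 \item[(d)] $M = d = 1$ and $a_1 < a_2$.
\end{enumerate}
Moreover, when $M = d = 1$, the process clusters unless $a_1 = a_2 = 1$.
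\end{theor}

Case (a) agrees with the mean-field model, while (b) reaches into its bistability region
and (c) into its coexistence region. We derive the four cases together from the next
theorem.

\begin{theor}
\label{th:fixation}
Assume that
\begin{equation}
\label{eq:region}
 b_2 > (n-1) \max(b_1, 0) \qquad \text{or} \qquad b_1 < (n-1) \min(b_2, 0).
\end{equation}
Then there is $\kappa > 0$ such that the following holds for every initial configuration
$\eta_0$. Almost surely, each vertex flips finitely many times and the limiting
configuration $\eta_\infty$ is constant. In addition,
\[
 P(\eta_\infty \equiv 1) \leq \exp\big(- \kappa \card\{x : \eta_0(x) = 2\}\big).
\]
In particular, type~2 wins.
\end{theor}

Since \eqref{eq:region} is homogeneous in $(b_1,b_2)$, it holds for pairs of selfish
types, and for pairs of altruistic types, arbitrarily close to the voter model
$a_1 = a_2 = 1/2$. The one other theorem of~\cite{L13} states that both types coexist when
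$(M,d) \neq (1,1)$ and $a_1, a_2$ are small. It is a separate result, deduced there from
Liggett's work on threshold voter models~\cite{Lig94}, and we neither use nor reprove it.

In~\cite{L13}, each case of Theorem~\ref{th:main} has its own proof, written out for
$M = 1$. Case (a) uses the dual of a perturbed voter model, (b) the shape theorem for
Richardson's model, (c) a substitute for duality based on so-called breaking points, and
(d) a gambler's ruin estimate. Cases (a)--(c) then go through a comparison with oriented
percolation and a contour argument for the dry sites, and (b) and (c) also need a
perturbation argument. We are not aware of another proof for this model. None of these
tools is used here, and neither is attractiveness. Instead, we count the vertices of
type~2, add a bonus for each edge joining two of them, and check that every discordant
edge gives this count a positive drift.

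The ingredients have well-known precedents. Comparing gains and losses across each
discordant edge is the classical way to study the size of the biased voter model;
see~\cite{BG}. Adding local corrections to a functional in order to obtain a
submartingale is a method used, for instance, by Sudbury~\cite{S}. Exponentially decaying
weights, which make an energy finite and lead to fixation, appear in Durrett and
Steif~\cite{DS}. For related spatial games, explicit dominance regions are found by
coupling in~\cite{EL, L15}, and an exponential supermartingale controls a one-dimensional
interface in~\cite{L15}. What we add is the choice of the edge bonus, and the observation
that flattening the weights identifies the winner.

Sections~\ref{sec:edge} and~\ref{sec:fixation} prove Theorem~\ref{th:fixation}.
Section~\ref{sec:regions} deduces cases (a)--(d), and Section~\ref{sec:1D} treats
clustering. We rely on two general facts about finite range spin systems. First, if $F$
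is continuous for the product topology and
$\sum_x \sup_\eta |F(\eta^x) - F(\eta)| < \infty$, then $F$ is in the domain of the
generator~\cite[Theorem~I.3.9]{Lig85}, so that
\begin{equation}
\label{eq:dynkin}
 E\,F(\eta_t) = E\,F(\eta_0) + \int_0^t E\,LF(\eta_s)\,ds.
\end{equation}
Second, since updates occur at rate one, the expected total number of flips at $x$ is
$\int_0^\infty E\,c(x,\eta_s)\,ds$.

\section{Gains and losses along a discordant edge}
\label{sec:edge}

In this section we choose the quantity to be counted. Give the value $\alpha$ to each
vertex of type~2 and the value $\beta$ to each edge joining two vertices of type~2, and
set
\[
 \phi(k) := \alpha + \beta k.
\]
When a vertex with $k$ discordant edges flips, the total value goes up by $\phi(k)$ if
the vertex was of type~1, and down by $\phi(n-k)$ if it was of type~2. The next lemma
says that, per discordant edge, the rate of gain can be made larger than the rate of
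loss.

\begin{lemma}
\label{lem:edge}
Assume \eqref{eq:region}. Then there are $\alpha, \beta > 0$ and $g > \ell > 0$ such that
\[
 p_1(k)\,\phi(k) \geq g k \qquad \text{and} \qquad p_2(k)\,\phi(n-k) \leq \ell k
 \qquad \text{for } k = 0, 1, \ldots, n.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:rates} and $p_i(0) = 0$, both inequalities hold with
\[
 g := \min_{1 \leq k \leq n} \frac{\phi(k)}{n + b_1(n-k)} \qquad \text{and} \qquad
 \ell := \max_{1 \leq k \leq n} \frac{\phi(n-k)}{n + b_2(n-k)} \geq \frac{\alpha}{n},
\]
so we only have to choose $\alpha, \beta > 0$ for which $g > \ell$. Let
$1 \leq k \leq n$ and note that $0 \leq n-k \leq (n-1)k$.

Under the first condition in \eqref{eq:region}, pick $\beta$ with
$(n-1)\max(b_1,0) < \beta < b_2$ and let $\alpha = n$. Then
\[
 \phi(k) = n + \beta k > n + b_1(n-k), \qquad
 \phi(n-k) = n + \beta(n-k) \leq n + b_2(n-k),
\]
hence $g > 1 \geq \ell$.

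Under the second condition, pick $\beta$ with $b_1 < -\beta < (n-1)\min(b_2,0)$. Since
$b_1 \geq -1$, we have $0 < \beta < 1$, and we let $\alpha = (1-\beta)n$. Then
\[
 \phi(k) = n - \beta(n-k) \geq n + b_1(n-k), \qquad
 \phi(n-k) = n - \beta k < n + b_2(n-k),
\]
hence $g \geq 1 > \ell$.
\end{proof}

\section{Fixation and dominance}
\label{sec:fixation}

We now prove Theorem~\ref{th:fixation}. The total value of a configuration may be
infinite, so we discount it slowly with the distance to the origin. Take
$\alpha, \beta, g, \ell$ from Lemma~\ref{lem:edge}, let $K := \phi(n)$, and fix
$\theta > 0$ so small that $g\,e^{-\theta K} > \ell\,e^{\theta K}$. For every
$\lambda \in (0,1)$ close enough to one,
\[
 \gamma := \lambda\,g\,e^{-\theta K} - \lambda^{-1} \ell\,e^{\theta K} > 0.
\]
Note that $\theta$ does not depend on $\lambda$. For such a $\lambda$, define the vertex
and edge weights
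\[
 w(x) := \lambda^{|x|/M} \qquad \text{and} \qquad w(x,y) := \min(w(x), w(y)).
\]
They are summable over the vertices and the edges respectively, and
\begin{equation}
\label{eq:weights}
 \lambda\,w(x) \leq w(x,y) \leq w(x) \leq 1 \qquad \text{whenever } x \sim y.
\end{equation}
With sums indexed by $\{x,y\}$ running over edges, let
\begin{align*}
 H(\eta) &:= \alpha \sum_{x \,:\, \eta(x) = 2} w(x)
   \ + \ \beta \sum_{\{x,y\} \,:\, \eta(x) = \eta(y) = 2} w(x,y), \\
 I(\eta) &:= \sum_{\{x,y\} \,:\, \eta(x) \neq \eta(y)} w(x,y),
 \qquad \qquad F(\eta) := e^{-\theta H(\eta)}.
\end{align*}
The series converge uniformly, so these three functions are bounded and continuous, and
$\inf F > 0$.

\begin{lemma}
\label{lem:drift}
For every initial configuration $\eta_0$ and all $t \geq 0$,
\[
 E\,F(\eta_t) + \theta \gamma \int_0^t E\,[F(\eta_s)\,I(\eta_s)]\,ds \leq F(\eta_0).
\]
\end{lemma}

\begin{proof}
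Fix a configuration $\eta$. A flip at $x$ raises $H$ if $\eta(x) = 1$ and lowers it if
$\eta(x) = 2$, in both cases by the amount
\[
 \Delta(x) := \alpha\,w(x) + \beta \sum_{y \sim x \,:\, \eta(y) = 2} w(x,y).
\]
By \eqref{eq:weights},
\begin{equation}
\label{eq:delta}
 \lambda\,w(x)\,\phi(f_2(x,\eta)) \leq \Delta(x) \leq w(x)\,\phi(f_2(x,\eta))
 \leq K w(x) \leq K.
\end{equation}
In particular $|F(\eta^x) - F(\eta)| \leq \theta K w(x)$, so \eqref{eq:dynkin} applies
to $F$, and it suffices to prove that $LF \leq -\theta \gamma F I$.

We use \eqref{eq:weights}, \eqref{eq:delta} and Lemma~\ref{lem:edge}, together with the
inequalities $1 - e^{-u} \geq u\,e^{-u}$ and $e^u - 1 \leq u\,e^u$ for $u \geq 0$. If $x$
has type~1 and $k$ neighbors of type~2, then
\begin{align*}
 c(x,\eta)\,(e^{-\theta \Delta(x)} - 1)
 &\leq -\theta \lambda\,e^{-\theta K}\,p_1(k)\,\phi(k)\,w(x) \\
 &\leq -\theta \lambda\,g\,e^{-\theta K}\,k\,w(x)
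 \ \leq \ -\theta \lambda\,g\,e^{-\theta K} \sum_{y \sim x \,:\, \eta(y) = 2} w(x,y).
\end{align*}
If $x$ has type~2 and $k$ neighbors of type~1, then
\begin{align*}
 c(x,\eta)\,(e^{\theta \Delta(x)} - 1)
 &\leq \theta\,e^{\theta K}\,p_2(k)\,\phi(n-k)\,w(x) \\
 &\leq \theta\,\ell\,e^{\theta K}\,k\,w(x)
 \ \leq \ \theta \lambda^{-1} \ell\,e^{\theta K} \sum_{y \sim x \,:\, \eta(y) = 1} w(x,y).
\end{align*}
Summed over all vertices, the left-hand sides give $LF(\eta)/F(\eta)$. Each discordant
edge has one endpoint of each type, so the right-hand sides give
$-\theta \gamma\,I(\eta)$.
\end{proof}

The integral in Lemma~\ref{lem:drift} yields fixation, and the other term identifies the
limit. These are the next two lemmas, which together form Theorem~\ref{th:fixation} with
$\kappa = \theta \alpha$.

\begin{lemma}
\label{lem:fixation}
Almost surely, each vertex flips finitely many times and $\eta_\infty$ is constant.
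\end{lemma}

\begin{proof}
Since $\inf F > 0$, Lemma~\ref{lem:drift} gives
\begin{equation}
\label{eq:finite}
 E \int_0^\infty I(\eta_s)\,ds < \infty.
\end{equation}
The rate $c(x,\eta)$ is at most one and vanishes unless $x$ belongs to a discordant edge,
so \eqref{eq:weights} implies that $\lambda\,w(x)\,c(x,\eta) \leq I(\eta)$. The expected
number of flips at each vertex is therefore finite, and $\eta_t$ almost surely has a
pointwise limit $\eta_\infty$. By continuity $I(\eta_t) \to I(\eta_\infty)$, and
\eqref{eq:finite} forces $I(\eta_\infty) = 0$ almost surely. Thus $\eta_\infty$ has no
discordant edge, and it is constant because the lattice is connected.
\end{proof}

\begin{lemma}
\label{lem:winner}
We have $P(\eta_\infty \equiv 1) \leq \exp(-\theta \alpha \card\{x : \eta_0(x) = 2\})$.
\end{lemma}

\begin{proof}
The function $F$ is positive and equals one at the configuration with only type~1. By
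bounded convergence and Lemma~\ref{lem:drift},
\[
 P(\eta_\infty \equiv 1) \leq E\,F(\eta_\infty) = \lim_{t \to \infty} E\,F(\eta_t)
 \leq F(\eta_0)
 \leq \exp\bigg(-\theta \alpha \sum_{x \,:\, \eta_0(x) = 2} \lambda^{|x|/M}\bigg).
\]
Neither the probability on the left nor $\theta \alpha$ depends on $\lambda$. Letting
$\lambda \uparrow 1$ gives the result by monotone convergence.
\end{proof}

\section{Selfish and altruistic interactions}
\label{sec:regions}

To obtain cases (a)--(d) of Theorem~\ref{th:main}, we check that each of them implies
\eqref{eq:region}.

\medskip\noindent
(a) Here $b_1 < 0 < b_2$, so the first condition holds.

\medskip\noindent
(b) We have $b_1 < \infty$, and $1 - a_2 < (1-a_1)/n$ reads $b_2 + 2 > n\,(b_1 + 2)$.
Since $b_1 \geq -1$ and $n \geq 2$,
\[
 b_2 > n b_1 + 2(n-1) \geq (n-1) \max(b_1, 0),
\]
which is the first condition.

\medskip\noindent
(c) From $a_1 < 1/(4n)$ we get $b_1 < -1 + 1/(4n-1) < -(n-1)/n$. Also, either
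$b_2 \geq 0$, or $a_2 < 1/2$ and $b_2 \geq 2\,(2a_2 - 1) > -1/n$. In both cases
$(n-1)\min(b_2,0) > -(n-1)/n > b_1$, which is the second condition.

\medskip\noindent
(d) Here $n = 2$ and $b_1 < b_2$. The first condition holds if $b_2 > 0$, and the second
if $b_2 \leq 0$.

\section{Clustering in one dimension}
\label{sec:1D}

Only the last sentence of Theorem~\ref{th:main} remains. Let $M = d = 1$. If
$a_1 \neq a_2$, then \eqref{eq:region} holds after possibly exchanging the two types. By
Theorem~\ref{th:fixation}, the process converges almost surely to a constant
configuration from any initial state, so it clusters. In the neutral case we show, as
in~\cite{L13}, that the density of discordant edges decreases to zero. We do so with a
differential inequality in place of the recurrence argument used there.

\begin{lemma}
\label{lem:cluster}
If $M = d = 1$ and $a_1 = a_2 < 1$, then the process clusters.
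\end{lemma}

\begin{proof}
Let $q := p_1(1) = p_2(1) = 1 - a_1 > 0$. Starting from a translation invariant
distribution, define $u(t) := P(\eta_t(0) \neq \eta_t(1))$ and, for $k \geq 1$,
\[
 u_k(t) := P(\eta_t(0) \neq \eta_t(1) = \cdots = \eta_t(k) \neq \eta_t(k+1)).
\]
A vertex with two discordant edges flips at rate one and removes both. The flip of a
vertex with one discordant edge only moves that edge, and the other vertices do not flip.
Hence \eqref{eq:dynkin} and translation invariance give $u' = -2u_1$. It follows that $u$
is nonincreasing and that $\int_0^\infty u_1(t)\,dt \leq 1/2$.

On the event that defines $u_{k+1}$, vertex $k+1$ flips at rate $q$, and this flip
produces the event that defines $u_k$. The latter depends on $k+2$ vertices, each
flipping at rate at most one. Therefore
\[
 u_k' \geq q\,u_{k+1} - (k+2)\,u_k, \qquad \text{so} \qquad
 q \int_0^\infty u_{k+1}(t)\,dt \leq 1 + (k+2) \int_0^\infty u_k(t)\,dt.
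\]
By induction, all the functions $u_k$ are integrable.

Now fix $m \geq 1$. The translates by $0, 1, \ldots, m$ of the event
$\{\eta_t(0) \neq \eta_t(1) = \cdots = \eta_t(m+1)\}$ are pairwise disjoint, so this
event has probability at most $1/(m+1)$. Thus $u \leq u_1 + \cdots + u_m + 1/(m+1)$ and,
since $u$ is nonincreasing,
\[
 u(T) \leq \frac{1}{T} \int_0^T u(t)\,dt
 \leq \frac{1}{T} \sum_{k=1}^m \int_0^\infty u_k(t)\,dt + \frac{1}{m+1}.
\]
Letting $T \to \infty$ and then $m \to \infty$ shows that $u(T) \to 0$. The lemma follows
because $P(\eta_t(x) \neq \eta_t(y)) \leq |x-y|\,u(t)$ for all $x, y \in \Z$.
\end{proof}

\end{document}
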